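\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\IH}{\mathbb H}
\newcommand{\ID}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\vt}{\vartheta}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{The transfer operator for Hecke triangles of arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayer, M\"uhlenbruch and Str\"omberg expressed the Selberg zeta function of the Hecke triangle group $G_q$, $q=3,4,\ldots$, by Fredholm determinants of transfer operators. We extend this representation to all real $q>2$, where the group is in general not discrete. Our two determinants agree, up to explicit factors, with the spectral determinants of the Neumann and Dirichlet problems for the hyperbolic triangle with angles $\pi/2,\pi/q,0$. We also find their complete asymptotic expansion for $q\to\infty$, and from it the position of the resonances which accumulate on the critical line.
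\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the transfer operator approach to Selberg's zeta function in a situation where no Fuchsian group is available. For a Fuchsian group this function is the product
\[
Z_S(s)=\prod_\gamma\prod_{k\ge0}\big(1-e^{-(s+k)l(\gamma)}\big)
\]
over the prime closed geodesics. Mayer \cite{Ma91} wrote it as a Fredholm determinant in the case of the modular group. For the Hecke groups $G_q$, generated by $z\mapsto-1/z$ and $z\mapsto z+2\cos(\pi/q)$ with $q=3,4,\ldots$, the main theorem of Mayer, M\"uhlenbruch and Str\"omberg \cite{MMS} states that
\begin{equation}\label{MMS}
Z_S(s)=\frac{\det(1-\cL^{\rm HN}_{s,+})\det(1-\cL^{\rm HN}_{s,-})}{\det(1-\mathcal K_s)} .
\end{equation}
Here $\cL^{\rm HN}_{s,\pm}$ belong to the Hurwitz--Nakada continued fractions, and $\mathcal K_s$ removes an orbit which is counted twice. M\"oller and Pohl \cite{MP} found operators for which no denominator is needed (see also Fried \cite{Fr}). Their two factors were related to the even and odd spectrum in \cite{Po,AP}. By now such formulas are known for a large class of non-cocompact Fuchsian groups and twists \cite{PW}; see \cite{Po26} for a survey.

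All these results use a discrete group. The triangle $\mathcal T_q$ with angles $\pi/2,\pi/q,0$ and its Laplacian, however, exist for every real $q>2$. This family is a standard model in the perturbation theory of Maa{\ss} forms \cite{Ju,HJ}. We construct, for every real $q>2$, nuclear transfer operators $\cL_{s,\pm}$ such that
\begin{equation}\label{intro1}
\Xi_\pm(s)=e^{a_\pm+b_\pm s(s-1)}\,W_\pm(s)\,\det(1-\cL_{s,\pm}).
\end{equation}
Here $\Xi_+$ and $\Xi_-$ are entire functions whose zeros are the eigenvalue parameters and resonances of the Neumann and the Dirichlet problem on $\mathcal T_q$. The factors $W_\pm$ are explicit and of Gamma type. For integer $q$ the product of our two determinants is the function \eqref{MMS}.

A continuous parameter is well suited to the limit $q\to\infty$, whose study is proposed at the end of \cite{MMS}. In this limit $G_q$ tends to the theta group, and by a theorem of Selberg resonances accumulate at every point of the critical line (see the last section of \cite{He}). Garbin and Jorgenson \cite{GJ} found the rate of accumulation and proved convergence of $Z_S$ in a region to the right of this line. We obtain a complete asymptotic expansion for all $s\notin\frac12\mathbb Z$. If $Z_\theta$ is the Selberg zeta function of the theta group, then for $\re s>-\frac12$ it begins with
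\begin{equation}\label{intro2}
\det(1-\cL_{s,+})\det(1-\cL_{s,-})=Z_\theta(s)\big(1-q^{1-2s}\Upsilon(s)\big)+O\big(q^{-2}+q^{-4\re s}\big),
\end{equation}
where
\begin{equation}\label{Ups}
\Upsilon(s)=\pi^{2s-\frac12}\,\frac{\Gamma(\frac12-s)}{\Gamma(1-s)}\,\frac{\zeta(2s-1)}{(4^s-1)\,\zeta(2s)} .
\end{equation}

Our starting point is the coding of \cite{MP}, whose branches are indexed by the $q-1$ non-trivial powers of a rotation, together with the acceleration of its parabolic branches. We replace the sum over these powers by a contour integral over complex rotation angles. This device goes back to the work of Sommerfeld and Carslaw on wedges \cite{So,Ca}. The transfer operator thereby acquires a continuum of loxodromic branches, which account for diffraction at the vertex. (Diffractive versions of Selberg's formula for point scatterers are due to Uebersch\"ar \cite{Ue}.) The main difficulty is that there is no tessellation on which to unfold the trace of the resolvent. Its place is taken by the identity of Lemma \ref{sums}(c).

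The paper is arranged in the following way. Section \ref{B} introduces the surfaces, the contour integral and the functions $\Xi_\pm$. The transfer operator is defined in Section \ref{T}. In Section \ref{G} we expand the Green function in terms of its branches. Section \ref{D} evaluates the trace and arrives at \eqref{intro1} in Theorem \ref{main}. The limit $q\to\infty$ is treated in Section \ref{L}.

\section{Background}\label{B}

\subsection{The Hecke surfaces}
Fix a real $q>2$ and put $\lambda=2\cos\frac\pi q$ and $\tau=\tan\frac\pi{2q}<1$. Let $Sz=-1/z$, $Jz=-z$, $\iota z=-\bar z$, and for $u\in\mathbb C$
\[
R_u=\begin{pmatrix}\cos\frac{\pi u}q&\tau^{-1}\sin\frac{\pi u}q\\[2pt]-\tau\sin\frac{\pi u}q&\cos\frac{\pi u}q\end{pmatrix},\qquad
\vt_u=SR_u=\begin{pmatrix}\tau\sin\frac{\pi u}q&-\cos\frac{\pi u}q\\[2pt]\cos\frac{\pi u}q&\tau^{-1}\sin\frac{\pi u}q\end{pmatrix}.
\]
The map $R_u$ multiplies the coordinate $(1+i\tau z)/(1-i\tau z)$ by $e^{2\pi iu/q}$. For real $u$ it is a rotation of the upper half-plane $\IH$ about $p=i/\tau$. We use polar coordinates $(r,\theta)=R_\theta(e^{-r}p)$, so that the angle $\theta$ has period $q$. The maps $\vt_+=\vt_1$ and $\vt_-=\vt_{q-1}$ are parabolic, and $\vt_\pm$ fixes $\mp1$. One checks that
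\begin{equation}\label{rel}
\vt_{q-u}=\vt_u^{T}=J\vt_uJ,\qquad
\vt_u'(z)=\frac{\tau^2+(\vt_uz)^2}{1+\tau^2z^2},\qquad
\frac1{1+\vt_+z}=\frac1{1+z}+\frac\lambda2 .
\end{equation}

Let $\cV$ be the sector in which the above coordinate has argument of modulus less than $\pi/q$. In the $z$-plane it is the intersection of the discs with diameters $(-\tau^{-2},1)$ and $(-1,\tau^{-2})$, a convex lens with vertices $\pm p$. It contains the unit disc $\ID$, and the two boundaries meet only at $\pm1$. Put
\[
H=\ID\cap\IH,\qquad V=\cV\cap\IH=\{|\theta|<\hf\},\qquad F=V\setminus H .
\]
Gluing the sides of the triangle $F$ by $R_1$ and $S$ gives a surface $\cM_q$ of area $\pi(1-2/q)$, with one cusp and with cone angles $\pi$ and $2\pi/q$. Its quotient by $\iota$ is $\mathcal T_q$. For integer $q$ the group $\langle S,R_1\rangle$ is conjugate to $G_q$ and uniformizes $\cM_q$.

Let $v$ be the height in the cusp, the horocycle of height $v$ having length $1/v$. In the model $\{0\le\re z\le\lambda/2,\ |z|\ge1\}$ of $\mathcal T_q$ one sees that its sides have, below height $Y$, the total length
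\begin{equation}\label{per}
2\log Y+\ell,\qquad \ell=\log\frac{2\lambda^2}{2-\lambda}.
\end{equation}
Integrals over subsets of $\IH$ always refer to the hyperbolic area.

\subsection{Words}
A \emph{letter} is one of the numbers $1$, $q-1$, or an \emph{inner letter}, that is, a complex $u$ with $1<\re u<q-1$. A \emph{word} is a product $g=\vt_{u_1}\cdots\vt_{u_m}$ with letters $u_j$. It is \emph{pure} if all letters are $1$ or all are $q-1$, and \emph{mixed} otherwise. Estimates are uniform as long as the real parts of the inner letters stay in a compact subset of $(1,q-1)$. Complex powers are defined by continuation from real letters and real arguments. We often use that an identity which is holomorphic in the inner letters need only be checked for real letters.

\begin{lemma}\label{maps}
For inner $u$, the map $\vt_u$ sends $\cV$ and a fixed neighbourhood of $\overline\ID$ into a fixed compact subset of $\ID$. Further $\vt_\pm\overline\cV\subset\ID\cup\{\mp1\}$. For every letter, $\xi\in\cV$ and fixed $s\ge1$,
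\begin{equation}\label{der}
|\vt_u'(\xi)|^s\ll e^{2\pi|\im u|/q}\,|1+\tau^2\xi^2|^{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
The set $R_u\overline\cV$ is the closed sector with angles between $\re u-\frac12$ and $\re u+\frac12$. For $u=1$ or $q-1$ it meets $\overline\ID$ only in $1$ or $-1$, respectively. For inner $u$ it misses $\overline\ID$, even after a slight widening. This proves the inclusions. Now \eqref{rel} gives $|\vt_u'(\xi)|\le2/|1+\tau^2\xi^2|$. Also $|\vt_u'(\xi)|\ll e^{2\pi|\im u|/q}$, because the spherical derivative is bounded by the squared norm of the matrix. Together these give \eqref{der}.
\end{proof}

In particular a mixed word maps $\overline\ID$ into $\ID$.

\subsection{Sums with $q-1$ terms}
For integer $q$ let $\mu=\delta_1+\dots+\delta_{q-1}$. Otherwise define the finite real measure $\mu$ on the set of letters by
\begin{equation}\label{mu}
\int f\,d\mu=\sum_{1\le n<q/2}\big(f(n)+f(q-n)\big)-\int_{-\infty}^\infty\frac{\sin\pi q}{\cosh2\pi t-\cos\pi q}\,f\Big(\frac q2+it\Big)\,dt .
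\end{equation}
The last term, with its sign, equals
\begin{equation}\label{cot}
\frac i2\int_{\re u=q/2}\big(\cot\pi u+\cot\pi(q-u)\big)f(u)\,du .
\end{equation}
The measure $\mu$ is invariant under $u\mapsto q-u$, and $\mu'=\mu-\delta_1-\delta_{q-1}$ lives on the inner letters.

Let $C_\eta$ be the union of the interval $(\frac12,q-\frac12)$ and the strip $\frac12+\eta\le\re\theta\le q-\frac12-\eta$. We call $\Phi(\theta,\theta')$ \emph{tame} if it is holomorphic for $\frac12<\re\theta,\re\theta'<q-\frac12$, and is $O(e^{\pi|\im\theta|+\pi|\im\theta'|})$ on $C_\eta^2$ for each $\eta>0$.

\begin{lemma}\label{sums}
{\rm(a)} Let $f$ be defined on $[\frac12,q-\frac12]$, and holomorphic and $O(e^{\pi|\im u|})$ on $|\re u-\frac q2|\le\frac12$. Then
\[
\int\big(f(u+\hf)-f(u-\hf)\big)\,d\mu(u)=f(q-\hf)-f(\hf).
\]
{\rm(b)} Let $q>4$, let $f$ be holomorphic and $O(e^{\pi|\im u|})$ on $\frac32\le\re u\le q-\frac32$, and put $f_1(u)=f(u)+f(q-u)$. Then
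\[
\int f\,d\mu'=\int_{3/2}^{q-3/2}f(u)\,du-i\int_0^\infty\frac{f_1(\frac32+it)-f_1(\frac32-it)}{e^{2\pi t}+1}\,dt .
\]
{\rm(c)} For tame $\Phi$,
\begin{multline*}
\int_{-1/2}^{1/2}\iint\Phi(\theta+u,\theta+u')\,d\mu(u)\,d\mu(u')\,d\theta-\int_{1/2}^{q-1/2}\Phi(\theta,\theta)\,d\theta\\
=\int\!\int_{1/2}^{q-u-1/2}\big(\Phi(\theta+u,\theta)+\Phi(\theta,\theta+u)\big)\,d\theta\,d\mu(u).
\end{multline*}
For non-real $u$ the last path runs horizontally to the middle real part, then vertically, and then horizontally again.
\end{lemma}

\begin{proof}
(a) This is clear for integer $q$. Otherwise let $n$ be the integer part of $q/2$. The atoms give the right-hand side plus $f(n+\frac12)-f(q-n-\frac12)$. The kernel in \eqref{cot} has period $1$, so this term becomes an integral around the strip $|\re u-\frac q2|<\frac12$. Its two residues contribute $-f(n+\frac12)+f(q-n-\frac12)$.

(c) By (a) we have $\int e^{au}d\mu=(e^{qa}-e^a)/(e^a-1)$ for real $a$. Take first $\Phi=e^{a\theta+b\theta'}$ with generic real $a,b$. Both sides are then linear combinations of $1,e^{qa},e^{qb},e^{q(a+b)}$ with coefficients independent of $q$. For integer $q$ the identity follows by sorting the pairs $(u,u')$ according to $u-u'$. Hence the coefficients agree, and it holds for all $q$.

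For general $\Phi$, contract both variables towards $q/2$ by the factor $1-\varepsilon$ and multiply by $e^{\varepsilon(\theta^2+\theta'^2)}$. By Fourier inversion along vertical lines, the new function is an absolutely convergent superposition of the above exponentials, and so satisfies the identity. All paths lie in one set $C_\eta^2$, and the density of $\mu$ is $O(e^{-2\pi|t|})$. Thus we may let $\varepsilon\to0$ by dominated convergence.

(b) The same approximation reduces this to $f=e^{au}$. In that case it follows from $\int_0^\infty\sin(at)(e^{2\pi t}+1)^{-1}dt=\frac1{2a}-\frac1{4\sinh(a/2)}$.
\end{proof}

\subsection{The spectral determinants}\label{spec}
Let $\Delta\ge0$ be the Friedrichs Laplacian of $\cM_q$. Its parts $\Delta_\epsilon$ of parity $\epsilon=\pm1$ under $\iota$ are the Neumann and the Dirichlet Laplacian of $\mathcal T_q$. A \emph{cusp form} is a square-integrable eigenfunction with vanishing constant term in the cusp. Every eigenfunction of $\Delta_-$ is one.

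Fix a large $v_0$, and restrict the quadratic form of $\Delta_\epsilon$ to functions whose constant term vanishes for $v\ge v_0$. The resulting pseudo-Laplacian has compact resolvent \cite{LP}, \cite[\S2]{HJ}. Its eigenvalues $e_j^\epsilon$ are positive, and $e_j^\epsilon\gg j$ by Neumann bracketing. Put
\[
\Pi_\epsilon(s)=\prod_j\Big(1+\frac{s(s-1)}{e_j^\epsilon}\Big)e^{-s(s-1)/e_j^\epsilon}.
\]
If $\Pi_+(s)\neq0$, there is a unique even solution $U_s$ of $\Delta U=s(1-s)U$, of finite energy apart from its constant term, whose constant term equals $1$ at $v_0$. It is meromorphic in $s(1-s)$, so its constant term has the form $\alpha(s)v^s+\alpha(1-s)v^{1-s}$. Thus $U_s/\alpha(s)$ is the Eisenstein series, and $\varphi(s)=\alpha(1-s)/\alpha(s)$ is the scattering coefficient. We define
\[
\Xi_-(s)=\Pi_-(s),\qquad \Xi_+(s)=(2s-1)\,\alpha(s)\,\Pi_+(s).
\]

\begin{lemma}\label{Xi}
The functions $\Xi_\epsilon$ are entire, $\Xi_-(1-s)=\Xi_-(s)$ and $\Xi_+(1-s)=-\varphi(s)\Xi_+(s)$. For $s\ne\frac12$ the order $m_\epsilon(s)$ of $\Xi_\epsilon$ is the dimension of the space of cusp forms of parity $\epsilon$ and eigenvalue $s(1-s)$, increased for $\epsilon=+$ by the order of the pole of $\varphi$ at $s$, if there is one.

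Let $\mathcal R_\epsilon(s)=(\Delta_\epsilon+s(s-1))^{-1}$, and let $\chi$ be the characteristic function of the complement of $\{v>Y\}$. For $s,s_0>1$ and $Y\to\infty$,
\[
\tr\chi\big(\mathcal R_\epsilon(s)-\mathcal R_\epsilon(s_0)\big)\chi=\frac{X_\epsilon(s)}{2s-1}-\frac{X_\epsilon(s_0)}{2s_0-1}+o(1),
\]
where $X_-=\Xi_-'/\Xi_-$ and $X_+=\Xi_+'/\Xi_++\log Y-\frac1{2s-1}$.
\end{lemma}

\begin{proof}
The functional equations and the odd case are immediate. Let $\tilde U_s$ arise from $U_s$ by replacing the constant term by $(v/v_0)^{1-s}$ for $v>v_0$. The derivative of the constant term then drops at $v_0$ by $M(s)=(2s-1)\alpha(s)v_0^{s-1}$. By Green's formula the polar part of $M$ at an eigenvalue $e$ of the pseudo-Laplacian is $-\sum_\phi|\phi_0'(v_0-)|^2/(e+s(s-1))$. Here $\phi$ runs through an orthonormal basis of the eigenspace, and $\phi_0$ is the constant term. An eigenfunction is a cusp form exactly if $\phi_0'(v_0-)=0$. So $M$ has a pole exactly if the cusp forms have codimension one in the eigenspace, and otherwise they fill it. Moreover $\varphi(s)=v_0^{s-1}(\alpha(s)^{-1}-v_0^s)$, so the poles of $\varphi$ are the zeros of $\alpha$. This proves the statements on the order.

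For $s>1$ the resolvent $\mathcal R_+(s)$ is the sum of three operators: the resolvent of the pseudo-Laplacian, the Dirichlet resolvent of $-v^2\partial_v^2$ on $v>v_0$, and $\tilde U_s\otimes\tilde U_s/M(s)$. After multiplication by $2s-1$, the truncated trace of the second is $\log(Y/v_0)-\frac1{2s-1}+o(1)$. The trace of the third becomes $M'/M$, since $(2s-1)\|\tilde U_s\|^2=M'(s)$ by Green's formula. Adding the three contributions gives $X_+$.
\end{proof}

\section{The transfer operator}\label{T}

For a word $g$ put $f|g=(g')^s\,f\circ g$, and put $f|J=f\circ J$. Let $D=\{|z-c|<1\}$ with a small $c>0$. On the Hardy space $H^2(D)$ we define
\begin{equation}\label{defL}
\cL_{s,\epsilon}f=\sum_{n\ge0}(\mathcal B_{s,\epsilon}f)|\vt_+^n,\qquad
\mathcal B_{s,\epsilon}f=\epsilon\,f|J\vt_++\frac12\int(f+\epsilon f|J)|\vt_u\,d\mu'(u).
\end{equation}
For $q=3$ one has $\mu'=0$, and this is $\epsilon$ times Mayer's operator in another coordinate.

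\begin{theorem}\label{nuc}
The operator $\cL_{s,\epsilon}$ is nuclear of order zero for $\re s>\frac12$. It continues meromorphically, as such an operator, to all of $\mathbb C$. Its poles lie among the points $\frac{1-k}2$ and $-k-nq$ with integers $k\ge0$, $n\ge1$.
\end{theorem}

\begin{proof}
The closed disc with diameter $[-1,1+c]$ contains $\ID\cup D$ and is mapped into itself by $\vt_+$. By Lemma \ref{maps}, for small $c$ the maps $J\vt_+$, $\vt_u$ and $J\vt_u$ in \eqref{defL} send a neighbourhood $D_1$ of it into a disc $D_0\Subset D$. Restriction from $H^2(D)$ to $H^\infty(D_0)$ is nuclear of order zero. It therefore suffices to continue $\mathcal B_{s,\epsilon}:H^\infty(D_0)\to H^\infty(D_1)$ and the sum over $n$, from $H^\infty(D_1)$ to $H^2(D)$, as bounded operators.

On either half of the line $u=\frac q2+it$ put $x=e^{-2\pi|t|/q}$. The matrix $\sqrt x\,\vt_u$ is affine in $x$, and at $x=0$ it gives one of the constant maps $\pm i\tau$. Hence $f|\vt_u$ is $x^s$ times a function holomorphic at $x=0$. The density in \eqref{mu} is a power series in $x^q$ without constant term. Termwise integration near $x=0$ continues $\mathcal B_{s,\epsilon}$, with poles at $-k-nq$.

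Finally $\phi|\vt_+^n(z)=(1+z)^{-2s}z_n^{-2s}\phi(-1+1/z_n)$ with $z_n=\frac1{1+z}+\frac{n\lambda}2$. As in \cite{Ma91}, the Taylor expansion of $\phi$ at $-1$ reduces the sum over $n$ to Hurwitz zeta functions at $2s+k$.
\end{proof}

We write $Z_\epsilon(s)=\det(1-\cL_{s,\epsilon})$. From now on, until Theorem \ref{main}, \emph{$s$ is real and sufficiently large}.

Split $\mu=\mu^++\mu^-$ with $\mu^+=\delta_1+\frac12\mu'$ and $\mu^-=\delta_{q-1}+\frac12\mu'$. A \emph{signed word} is a product of factors $J^e\vt_u$, where $e\in\{0,1\}$ and each factor has the weight $\epsilon^ed\mu^+(u)$. The operator $\cL_{s,\epsilon}$ is the weighted sum over the \emph{branches} $b=h\vt_+^n$, where $n\ge0$ and $h$ is a factor other than $\vt_+$. Each signed word is uniquely of the form $\vt_+^nb_1\cdots b_k$.

By \eqref{rel} we can move all $J$'s to the right, which turns a signed word into $gJ^e$. In this way the signed words correspond bijectively to the words $g$ in which every letter is assigned to $\mu^+$ or to $\mu^-$. Here $e=1$ exactly if the last letter is assigned to $\mu^-$.

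Let $\kappa(b)$ be the Lipschitz constant of $b$ for the Poincar\'e metric of $D$. Since $bD\subset D_0$ and $(\vt_+^n)'(z)=(1+\frac{n\lambda}2(1+z))^{-2}$, we have $\kappa(h\vt_+^n)\le\min(\kappa_0,C(1+n)^{-2})$ with $\kappa_0<1$. Hence for large $s$
\begin{equation}\label{contr}
\text{the total variation of the weights, multiplied by $\kappa(b)^s$, is at most $\hf$.}
\end{equation}

\begin{lemma}\label{Sigma}
For $\xi\in\cV$ one has
\[
\Sigma(\xi):=\sum_{m\ge0}\int|g'(\xi)|^s\,d|\mu|^m(g)\ll\Omega(\xi):=|1-\xi^2|^{-1}|1+\tau^2\xi^2|^{1-s}.
\]
\end{lemma}

\begin{proof}
Let first $\xi\in\ID$, and form the corresponding sum over the signed words $\vt_+^nb_1\cdots b_k$. The power of $\vt_+$ which acts first contributes
\[
\sum_n\big|1+\tfrac{n\lambda}2(1+\xi)\big|^{-2s}\ll|1+\xi|^{-1}.
\]
After $b_k$ the point lies in $D_0$, and the remaining sum is bounded by \eqref{contr}. Applying this to $\xi$ and $-\xi$ gives $\Sigma(\xi)\ll|1-\xi^2|^{-1}$ on $\ID$. For $\xi\in\cV$ use $\Sigma(\xi)=1+\int|\vt_u'(\xi)|^s\Sigma(\vt_u\xi)\,d|\mu|$ and Lemma \ref{maps}.
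\end{proof}

A mixed word $g$ has an attractive fixed point in $\ID$; call its multiplier $e^{-l(g)}$. For every non-empty word $g$ the word $(gJ)^2$ is mixed; call the multiplier of $gJ$ at its attractive fixed point $-e^{-l(gJ)}$. Both lengths are taken real for real letters. Put
\[
t_n^+(s)=\int_{g\text{ mixed}}\frac{e^{-sl(g)}}{1-e^{-l(g)}}\,d\mu^n,\qquad
t_n^-(s)=\int\frac{e^{-sl(gJ)}}{1+e^{-l(gJ)}}\,d\mu^n .
\]

\begin{proposition}\label{logdet}
One has $\log Z_\epsilon=-\sum_{n\ge1}\frac1{2n}(t_n^++\epsilon t_n^-)$, and this may be differentiated termwise in $s$. For integer $q$, $Z_+Z_-$ is the Selberg zeta function of $G_q$.
\end{proposition}

\begin{proof}
An operator $f\mapsto\phi\cdot f\circ b$ with $bD\Subset D$ has trace $\phi(z^*)/(1-b'(z^*))$, where $z^*$ is the fixed point \cite{Ma80}. By \eqref{contr} the resulting expansion of $-\log Z_\epsilon=\sum_k\frac1k\tr\cL_{s,\epsilon}^k$ converges absolutely. So does its derivative: $\arg b'$ is uniformly bounded, so that $|l|\ll\re l$.

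Consider the signed words with $n$ factors of which $k\ge1$ differ from $\vt_+$. The products of $k$ branches among them are those which do not begin with $\vt_+$. By cyclic invariance they carry the fraction $k/n$ of the sum of the traces. Thus $-\log Z_\epsilon$ is the sum over all signed words other than $\vt_+^n$, with the factor $1/n$. Now move the $J$'s to the right. Conjugation by $J$ interchanges $\mu^+$ and $\mu^-$, so the terms with $e=0$ give $\frac12t_n^+$ and those with $e=1$ give $\frac\epsilon2t_n^-$.

For integer $q$ the group is the free product of $\langle S\rangle$ and $\langle R_1\rangle$. Its hyperbolic conjugacy classes are thus the mixed words up to cyclic permutation, and $\exp(-\sum t_n^+/n)=Z_S$.
\end{proof}

\section{The Green function}\label{G}

Write $y=\im z$ and $y'=\im w$. The kernel of $(\Delta+s(s-1))^{-1}$ on $\IH$ is \cite[Ch.~1]{Iw}
\[
K(z,w)=K[\varrho]=\frac1{4\pi}\int_0^1\frac{(t(1-t))^{s-1}}{(t+\varrho)^s}\,dt,\qquad\varrho=\frac{|z-w|^2}{4yy'} .
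\]
To give a meaning to $K(gz,Sw)$ for complex words, we use the transverse Poisson transformation of \cite{BLZ}. Let $\nu_z$ be the image of the probability measure $(t(1-t))^{s-1}dt/\mathrm B(s,s)$ on $[0,1]$ under $t\mapsto(1-t)z+t\bar z$. Let $k_g(\xi,\omega)=(\omega,1)\,g\,(\xi,1)^T$. For words $g_1,g_2$,
\begin{equation}\label{cut}
k_{g_1^Tg_2}(\xi,\omega)^{-2s}=g_1'(\omega)^s\,g_2'(\xi)^s\,(1+g_1\omega\cdot g_2\xi)^{-2s}.
\end{equation}
For non-empty $g$ the function $k_g$ has no zero on $\cV^2$, because $R_u\cV\cap\cV=\emptyset$. We define for $z,w\in V$, or for $z,w\in H$ if $g$ is empty,
\[
K_g(z,w)=\frac{\mathrm B(s,s)}{4\pi}(4yy')^s\iint k_g^{-2s}\,d\nu_z\,d\nu_w,\qquad K_m=\int K_g\,d\mu^m(g).
\]

\begin{lemma}\label{K}
For real letters $K_g(z,w)=K(gz,Sw)$. Moreover, for $z=(r,\theta)$ and $w=(r',\theta')$ in $V$ the following hold.

{\rm(a)} $K_{\vt_u}(z,w)=K\big[\sinh^2\frac{r-r'}2+\sinh r\sinh r'\sin^2\frac{\pi(\theta-\theta'+u)}q\big]$. For inner $u$ this is $O(K[\sinh^2\frac{r+r'}2])$.

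{\rm(b)} For mixed words of fixed length $m\ge2$, $K_g(z,w)\ll(yy')^se^{\pi|\im u_1|+\pi|\im u_m|}$.

{\rm(c)} $\sum_{m\ge2}\int|K_g(z,w)|\,d|\mu|^m\ll(yy')^{s-2}$, if the words $\vt_\pm^m$ are omitted for $(z,w)$ in a fixed neighbourhood of $(\mp1,\pm1)$.
\end{lemma}

\begin{proof}
The Beta integral gives $\int k_g^{-2s}d\nu_z=k_g(z,\omega)^{-s}k_g(\bar z,\omega)^{-s}$. Integrate this over $\omega$ and rescale $t/(1-t)$. This yields
\[
\mathrm B(s,s)\iint k_g^{-2s}d\nu_zd\nu_w=\int_0^1\frac{(t(1-t))^{s-1}\,dt}{\big((1-t)k_g(z,w)k_g(\bar z,\bar w)+t\,k_g(z,\bar w)k_g(\bar z,w)\big)^s}.
\]
(The substitutions are made with four independent real numbers near $0$ in place of $z,\bar z,w,\bar w$; the general case follows by continuation.) For real $g$ the two products in the denominator are $4yy'\varrho$ and $4yy'(\varrho+1)$, with $\varrho=\varrho(gz,Sw)$. This proves the first claim, and the formula in (a) for real $u$.

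For inner $u$ the squared sine in (a) stays away from $0$, in a closed sector which omits the negative axis. So the formula continues in $u$, and the argument $\varrho$ satisfies $|t+\varrho|\gg t+\sinh^2\frac{r+r'}2$. This proves (a).

A mixed word of length $m\ge2$ can be written as $g_1^Tg_2$ with non-empty $g_1,g_2$, such that either one of them begins with an inner letter or both begin with the same map $\vt_\pm$. In both cases $|1+g_1\omega\cdot g_2\xi|\gg1$ on $\cV^2$ by Lemma \ref{maps}. The same bound holds for $\vt_+^m$ if $\xi$ stays away from $-1$ (take $g_2=\vt_+$) or $\omega$ stays away from $1$ (take $g_1=\vt_-$), and likewise for $\vt_-^m$. By \eqref{cut} and Lemma \ref{Sigma}, the sum of the $|k_g|^{-2s}$ in question is $O(\Omega(\xi)\Omega(\omega))$.

For $z=x+iy\in V$ and $\xi=x+ity$ with $|t|\le1$, the shape of the lens gives $|1-\xi^2|\ge1-x^2\gg y^2$ and $|1+\tau^2\xi^2|\ge1-t^2$. In this parameter $\nu_z$ is a multiple of $(1-t^2)^{s-1}dt$. Hence $\int|1+\tau^2\xi^2|^{1-s}d\nu_z\ll1$ and $\int\Omega\,d\nu_z\ll y^{-2}$. This proves (c). Using \eqref{der} in place of Lemma \ref{Sigma}, and the boundedness of $\vt_u'$ on $\ID$, we get (b).
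\end{proof}

By continuation from real letters, $K_g$ solves $\Delta K_g=s(1-s)K_g$ in each variable, and $K_g(z,w)=K_{g^T}(w,z)=K_{JgJ}(\iota z,\iota w)$. For the same reason $K_{g\vt_u}((r,\theta),w)$ depends on $\theta$ and $u$ only through $\theta+u$. Thus it continues $K_g(Sz,w)$, as a function of the angle of $z$, holomorphically to the strip $\frac12<\re\theta<q-\frac12$. The same applies to the second variable.

\begin{proposition}\label{Green}
For $z,w\in F$ the kernel of $(\Delta+s(s-1))^{-1}$ on $\cM_q$ is
\begin{multline*}
K_\cM(z,w)=K(z,w)+K(Sz,w)\\+\sum_{m\ge1}\big(K_m(z,w)+K_m(Sz,w)+K_m(z,Sw)+K_m(Sz,Sw)\big).
\end{multline*}
\end{proposition}

\begin{proof}
Fix $w$ in the interior of $F$. By Lemma \ref{K} the series converges boundedly away from $w$ and $Sw$. It solves the eigenvalue equation and has the right singularity at $w$. It is $S$-invariant on $V\cap SV$, hence smooth across the side glued by $S$.

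The series is also the sum of the functions
\[
\tilde h(r,\theta)=h(r,\theta)+\int h(r,\theta+u)\,d\mu(u),
\]
where $h(z)$ runs through $K(z,w)$, $K_m(Sz,w)$ with $m\ge1$, and $K_m(Sz,Sw)$ with $m\ge0$. Each $h$ is a solution near $\IH\setminus V$. It has period $q$ in the real angle, and it continues to complex angles with the growth allowed in Lemma \ref{sums}(a). That lemma gives $\tilde h(r,\theta+\frac12)=\tilde h(r,\theta-\frac12)$ for small $\theta$. So each $\tilde h$ is a solution across the sides glued by $R_1$, and so is their boundedly convergent sum.

The difference $f$ of the series and the true kernel is therefore a bounded solution on $\cM_q$ minus the cone points. This surface is conformally a sphere with three punctures, so the bounded subharmonic function $|f|^2$ is constant. Since $-\Delta|f|^2\ge2s(s-1)|f|^2$, we get $f=0$.
\end{proof}

\section{The determinant formula}\label{D}

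\subsection{Integrals of the free kernel}
Let $\psi=\Gamma'/\Gamma$. On the diagonal, the kernels $K$ for $s$ and $s_0$ differ by $-\frac1{2\pi}(\psi(s)-\psi(s_0))$. We need four consequences of the Abel transform
\[
(2s-1)\int_{\mathbb R}K[\sinh^2\tfrac t2+x^2]\,dx=\hf e^{-(s-\frac12)t}\qquad(t\ge0),
\]
of which the first three are classical \cite[Ch.~10]{Iw}. For a hyperbolic translation (upper sign) or a glide reflection (lower sign) $\gamma$ of length $l$, and for a rotation $R$ by the angle $\phi$,
\begin{align}
(2s-1)\int_{\langle\gamma\rangle\backslash\IH}K(\gamma z,z)&=\frac{l\,e^{-sl}}{1\mp e^{-l}},\label{hyp}\\
(2s-1)\int_\IH K(Rz,z)&=\int_0^\infty\frac{e^{-st}}{1-e^{-t}}\,\frac{\sinh t}{\cosh t-\cos\phi}\,dt,\label{ell}\\
(2s-1)\sum_{n\ne0}\int_0^YK(iv+n,iv)\frac{dv}{v^2}&=\log\frac Y2-\psi(s+\hf)+\frac1{2s-1}+o(1),\label{par}\\
(2s-1)\int_{|z|>1,\ y<e^L}K(z,\iota z)&=\frac12\Big(L+\psi(s)-\psi(s+\hf)+\frac1{2s-1}\Big).\label{ref}
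\end{align}
The integral in \eqref{ref}, where $L\ge0$, equals $\int_{\mathbb R}K[x^2](L+\frac12\log(1+x^2))\,dx$. Apply Abel inversion and $\int_0^{\pi/2}\log(1+\sinh^2\frac t2\sin^2\phi)\,d\phi=2\pi\log\cosh\frac t4$. The left-hand side of \eqref{ref} then becomes $\frac L2+\frac14\int_0^\infty e^{-(s-1/2)t}\tanh\frac t4\,dt$, which is the stated value.

\subsection{Unfolding}
Let $O_\pm$ be the horodiscs of height greater than $Y$ at $\pm1$, and let $\chi$ be the characteristic function of $\IH\setminus(O_+\cup O_-)$. Let $\sigma$ be the identity or $\iota$, and put $A_m(z)=K_m(z,\sigma z)$.

\begin{proposition}\label{unf}
As $Y\to\infty$,
\[
\int_F\chi\,(K_\cM-K)(z,\sigma z)=\int_H\chi A_0+\int_V\chi A_1+P+\frac1{2s-1}\Big(\frac{Z_+'}{Z_+}\pm\frac{Z_-'}{Z_-}\Big)+o(1).
\]
For $\sigma=1$ the upper sign holds and $(2s-1)P$ is \eqref{par}. For $\sigma=\iota$ the lower sign holds and $P=0$.
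\end{proposition}

\begin{proof}
With $B_m(z)=K_m(z,S\sigma z)+K_m(Sz,\sigma z)$, Proposition \ref{Green} gives
\[
(K_\cM-K)(z,\sigma z)=A_1(z)+\sum_{m\ge0}\big(A_m(Sz)+A_{m+2}(z)+B_{m+1}(z)\big).
\]
Call the contribution of $\vt_\pm^m$ \emph{exceptional} where its pair of arguments is near $(\mp1,\pm1)$. This occurs in $A_m$ only for $\sigma=\iota$, and in $B_m$ only for $\sigma=1$. By Lemma \ref{K} the other contributions to the $A_m$ and $B_m$ are absolutely integrable over their domains, even after summation over all words. In them we may insert or remove $\chi$ at a total cost $o(1)$. In a coordinate in which the cusp is at $\infty$ with width one and $H$ is a quadrant, the exceptional terms are $K(z\pm m,-\bar z)$ and $K(z\pm m,z)$. They become integrable and summable after multiplication by $\chi$.

Write $F=V\setminus H$ for the term $A_{m+2}$, and $F=SH\setminus(\IH\setminus V)$ for the term $A_m\circ S$. The integrals over $H$ telescope. The left-hand side of the assertion becomes $\int_H\chi A_0+\int_V\chi A_1+\sum_{m\ge0}I_{m+1}$, where
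\[
I_{m+1}=\int_V\chi A_{m+2}-\int_{\IH\setminus V}\chi\,A_m\circ S+\int_F\chi B_{m+1}.
\]
In the first two integrals we integrate first over the circles about $p$. Then $\chi$ may be dropped from their difference also for $\sigma=\iota$. Indeed, $R_1$ maps $V\cap O_-$ onto $O_+\setminus V$, and
\[
K(\vt_+^mSR_1z,\iota R_1z)=K(\vt_+^{m+2}z,S\iota z).
\]
So the exceptional terms of $\vt_+$ inside the horodiscs cancel on each circle, and so do those of $\vt_-$.

For a word $g$ of length $m$ and fixed $r$, put $\Phi(\theta,\theta')=K_g(Sz,S\sigma w)$ with $z=(r,\theta)$ and $w=(r,\theta')$. Its continuation is given by words of length $m+2$ and is tame by Lemma \ref{K}. Integration over $g$ turns $\Phi(\theta,\theta)$ into $A_m\circ S$, and $\iint\Phi(\theta+u,\theta+u')\,d\mu\,d\mu$ into $A_{m+2}$. We apply Lemma \ref{sums}(c) and the symmetry of $\mu$. Up to errors with sum $o(1)$, we obtain $I_{m+1}=\iint I(g,u)\,d\mu^m(g)\,d\mu(u)$ with
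\begin{multline*}
I(g,u)=\int_F\Phi(\theta+u,\theta)+\int_F\Phi(\theta,\theta+q-u)\\
+\frac{2\pi}q\int_0^\infty\Big(\int_{1/2}^{q-u-1/2}\Phi(\theta+u,\theta)\,d\theta+\int_{1/2}^{u-1/2}\Phi(\theta,\theta+q-u)\,d\theta\Big)\sinh r\,dr .
\end{multline*}
Here $\chi$ is to be kept in the exceptional terms, which remain only if $\sigma=1$ and $g\vt_u$ is pure. Along the paths at least one of the two angles stays in a fixed smaller strip. So Lemma \ref{K}(b) applies there and provides a factor $e^{-2sr}$. Consequently the integrals converge absolutely, and $I(g,u)$ is holomorphic in the inner letters.

Now let the letters be real. The region $\vt_u^{-1}H\setminus H=\IH\setminus(H\cup R_{-u}H)$ consists of $F$, $R_{-u}F$ and two sectors. These four pieces give the four terms above, that is,
\[
I(g,u)=\int_{\vt_u^{-1}H\setminus H}K(\sigma g\vt_uz,z).
\]
For $\vt_u=\vt_\pm$ the region is a fundamental strip of $\vt_\pm$. Thus for $\sigma=1$ the pure words together contribute $P$.

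In all other cases $\gamma=\sigma\vt_{u_1}\cdots\vt_{u_n}$, with $n=m+1$, is a hyperbolic translation or a glide reflection. It has the fundamental domain
\[
\gamma^{-1}H\setminus H=\bigsqcup_{j=1}^n(\vt_{u_{j+1}}\cdots\vt_{u_n})^{-1}\big(\vt_{u_j}^{-1}H\setminus H\big).
\]
The integral of $K(\gamma z,z)$ over the $j$-th piece is the value of $I$ at the letters $\tilde u_{j+1},\ldots,\tilde u_n,u_1,\ldots,u_j$. Here $\tilde u=u$ for $\sigma=1$, and $\tilde u=q-u$ for $\sigma=\iota$. So the sum of these $n$ values is given by \eqref{hyp}, and by holomorphy this remains true for complex letters. The $n$ substitutions preserve $\mu^n$. Hence these words contribute $-\frac1{n(2s-1)}\frac d{ds}t_n^\pm(s)$ to $I_n$, and Proposition \ref{logdet} completes the proof.
\end{proof}

\subsection{The local terms}
For real $a\ge2$ put
\[
E_a(s)=\int_0^\infty\frac{e^{-st}}{1-e^{-t}}\Big(\coth\frac{at}2-\frac1a\coth\frac t2\Big)dt .
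\]

\begin{lemma}\label{loc}
For $\sigma=1$ one has $(2s-1)(\int_HA_0+\int_VA_1)=E_2(s)+E_q(s)$. For $\sigma=\iota$,
\begin{multline*}
(2s-1)\Big(\int_F\chi K(z,\iota z)+\int_H\chi A_0+\int_V\chi A_1\Big)\\=\log Y+\frac\ell2+\psi(s)-\psi(s+\hf)+\frac1{2s-1}+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\sigma=1$. Then $\int_HA_0=\frac12\int_\IH K(Sz,z)$, and \eqref{ell} gives $E_2$. Further, $(2s-1)q\int_VK_{\vt_u}(z,z)$ is \eqref{ell} with $\phi=2\pi u/q$, first for real $u$ and then for all letters. It remains to integrate $f(u)=\sinh t/(\cosh t-\cos\frac{2\pi u}q)$ against $\mu$. This function is even, has period $q$ and decays on vertical lines. Shifting the contour in \eqref{cot} therefore gives
\[
\int f\,d\mu=\frac i2\Big(\int_{\re u=1/2}-\int_{\re u=-1/2}\Big)\cot(\pi u)f(u)\,du=q\coth\frac{qt}2-\coth\frac t2,
\]
by the residues at $0$ and $\pm iqt/2\pi$. For integer $q$ the first equality is just the residue theorem. This yields $E_q$.

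Let $\sigma=\iota$, fix $r$ and put $k(x)=K[\sinh^2r\sin^2\frac{\pi x}q]$. Then $K(z,\iota z)=k(2\theta)$ and $A_1=\int k(2\theta+u)\,d\mu$. Let $\tilde k$ be a primitive of $k$, and apply Lemma \ref{sums}(a) to $\frac12(\tilde k(x+\frac12)+\tilde k(x-\frac12))$. We find
\[
\int_{-1/2}^{1/2}\big(k(2\theta)+A_1\big)\,d\theta=\int_0^qk(x)\,dx=\int_0^qk(2\theta)\,d\theta .
\]
The exceptional terms of $A_1$ are $k(2\theta\pm1)$ on $V\cap O_\mp$. The rotations $R_{(q\pm1)/2}$ turn them into $K(z,\iota z)$ on the two halves of a horodisc $O$ at $\infty$. Subtracting these terms, and the integral of $K(z,\iota z)$ over $H$, on each circle gives
\[
\int_F\chi K(z,\iota z)+\int_V\chi A_1=\int_{\IH\setminus(H\cup O)}K(z,\iota z)+o(1).
\]
This is the integral in \eqref{ref}, with $L$ the distance from $i$ to $p$ plus the distance from $p$ to $O_+$.

Finally, $S\iota$ is the reflection in the unit circle. By symmetry $\int_H\chi A_0$ is the integral of $K(z,S\iota z)$ over $\{\re z>0\}\setminus O_+$. This is again of the form \eqref{ref}, with $L$ the distance from $i$ to $O_+$. The two values of $L$ add up to \eqref{per}.
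\end{proof}

\subsection{The main theorem}
Define $W_\epsilon$, up to a constant factor, by
\begin{equation}\label{W}
\begin{split}
\frac{W_\epsilon'}{W_\epsilon}(s)={}&\frac12\Big(E_2(s)+E_q(s)-\Big(\frac12-\frac1q\Big)(2s-1)\psi(s)-\log2\Big)\\
&+\frac\epsilon2\Big(\psi(s)+\frac\ell2\Big)-\frac{1+\epsilon}2\,\psi(s-\hf).
\end{split}
\end{equation}
Let $N_q(s)$ be the number of pairs of integers $k\ge0$, $n\ge1$ with $s=-k-nq$. For integers $k\ge0$ put
\[
d_\epsilon(-k)=\Big\lceil\frac k2\Big\rceil-\frac{1-\epsilon}2,\qquad d_\epsilon(\hf-k)=-\frac{1+\epsilon}2,
\]
and put $d_\epsilon(s)=0$ elsewhere. Expansion of the integrand in exponentials shows that $E_a$ is meromorphic with simple poles. Its residue is $2N_a(s)$, increased by $1-\frac{2k+1}a$ at $s=-k$. It follows that \eqref{W} has simple poles with the integer residues $N_q(s)-d_\epsilon(s)$. Hence $W_\epsilon$ is meromorphic in $\mathbb C$.

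\begin{theorem}\label{main}
Let $q>2$ be real and $\epsilon=\pm1$. There are constants $a_\epsilon,b_\epsilon$, depending on $q$, such that in the whole $s$-plane
\[
\Xi_\epsilon(s)=e^{a_\epsilon+b_\epsilon s(s-1)}\,W_\epsilon(s)\,\det(1-\cL_{s,\epsilon}).
\]
In particular $Z_\epsilon(s)=\det(1-\cL_{s,\epsilon})$ has at every $s\in\mathbb C$ the order
\[
m_\epsilon(s)+d_\epsilon(s)-N_q(s),
\]
which is $m_\epsilon(s)$ outside $(-\infty,\frac12]$. It satisfies the functional equation
\[
(W_-Z_-)(1-s)=(W_-Z_-)(s),\qquad(W_+Z_+)(1-s)=-\varphi(s)\,(W_+Z_+)(s).
\]
For integer $q$ the product $Z_+Z_-$ is the Selberg zeta function of $G_q$.
\end{theorem}

\begin{proof}
For large real $s,s_0$ the operator $\mathcal R_\epsilon(s)-\mathcal R_\epsilon(s_0)$ is semidefinite and has a continuous kernel away from the cone points. Its truncated trace is therefore the integral of the kernel over the diagonal. The kernel of $\mathcal R_\epsilon(s)$ is $\frac12(K_\cM(z,w)+\epsilon K_\cM(z,\iota w))$. We insert Proposition \ref{unf}, Lemma \ref{loc} and \eqref{par}, and compare with Lemma \ref{Xi}. The terms $\log Y$ cancel. Using $\psi(s+\frac12)=\psi(s-\frac12)+\frac2{2s-1}$, we find that
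\[
\frac1{2s-1}\Big(\frac{\Xi_\epsilon'}{\Xi_\epsilon}-\frac{W_\epsilon'}{W_\epsilon}-\frac{Z_\epsilon'}{Z_\epsilon}\Big)
\]
takes the same value at $s$ and $s_0$. Integration and Theorem \ref{nuc} give the formula. The other statements follow from Lemma \ref{Xi} and Proposition \ref{logdet}.
\end{proof}

\section{The limit $q\to\infty$}\label{L}

For $q=\infty$ let $\vt_n(z)=-1/(z+2n)$ and $\vt_\pm=\vt_{\pm1}$, and let $\mu$ be the counting measure on $\mathbb Z\setminus\{0\}$. Then \eqref{defL} defines operators $\cL^\infty_{s,\epsilon}$ for $\re s>\frac12$; let $Z_\epsilon^\infty$ be their determinants. The theta group is the free product of $\langle S\rangle$ and $\langle z\mapsto z+2\rangle$, and the proof of Proposition \ref{logdet} gives $Z_+^\infty Z_-^\infty=Z_\theta$. The continuation in $s$ is part of the next proof.

\begin{theorem}\label{limit}
As $q\to\infty$ through real values, there is an asymptotic expansion
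\[
Z_\epsilon(s)\sim\sum_{j,k\ge0}a_{jk}^\epsilon(s)\,q^{\,j(1-2s)-2k},
\]
locally uniformly in $s\in\mathbb C\setminus\frac12\mathbb Z$. Here $a_{jk}^+=0$ for $2k<j(j-1)$ and $a_{jk}^-=0$ for $2k<j^2$. With $\Upsilon$ from \eqref{Ups},
\[
a_{00}^\epsilon=Z_\epsilon^\infty,\qquad a_{10}^+=-\Upsilon Z_+^\infty .
\]
In particular \eqref{intro2} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{logdet} the determinants do not depend on $c$, and for large $q$ we may take $c=\frac1{20}$. The term $f|J\vt_+$ and the sum over $n$ in \eqref{defL} are holomorphic in $\lambda$, hence in $q^{-2}$. It remains to study $\int f|\vt_u\,d\mu'$. With $x=\tau\cot\frac{\pi u}q$ we have
\[
f|\vt_u=(\tau^2+x^2)^s\,\Psi(x)f,\qquad\Psi(x)f(z)=(1+xz)^{-2s}f\Big(\frac{\tau^2z-x}{1+xz}\Big).
\]
For $|x|\le0.35$ and small $\tau$, the operator $\Psi(x)=\sum_kx^k\Psi_k$ from $H^\infty(|z|<\frac34)$ to $H^\infty(|z|<1.1)$ is holomorphic in $x$ and $\tau^2$. On the strip $\frac32\le\re u\le q-\frac32$ one has $|x|\le x_0:=\tau\cot\frac{3\pi}{2q}\le\frac13$.

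Apply Lemma \ref{sums}(b). In the integral over $t$, the range $t>\sqrt q$ is negligible. On the rest, Taylor's formula gives an asymptotic expansion in powers of $q^{-2}$. The integral over $u$ equals $\frac{q\tau}\pi\int_{-x_0}^{x_0}(\tau^2+x^2)^{s-1}\Psi(x)\,dx$. For even $k$,
\begin{multline*}
\int_{-x_0}^{x_0}(\tau^2+x^2)^{s-1}x^k\,dx=\tau^{2s-1+k}\,\mathrm B\Big(\frac{1+k}2,\frac{1-k}2-s\Big)\\+2\sum_{j\ge0}\binom{s-1}j\frac{\tau^{2j}x_0^{2s-1+k-2j}}{2s-1+k-2j}.
\end{multline*}
This is seen for very negative $\re s$ by integrating over $\mathbb R$ and over $|x|>x_0$, and then follows by continuation. The quantities $q\tau$, $\tau^2$ and $x_0$ are holomorphic in $q^{-2}$, and the Beta factor grows at most polynomially in $k$. We conclude that
\[
\cL_{s,\epsilon}=\mathcal A+q^{1-2s}\mathcal P,
\]
where $\mathcal A$ and $\mathcal P$ have asymptotic expansions in powers of $q^{-2}$ in trace norm, and $\mathcal P$ collects the Beta terms. For $\re s>\frac12$ the leading term of $\mathcal A$ is $\cL_{s,\epsilon}^\infty$, by the classical Abel--Plana formula. It thus provides the continuation of this operator.

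Write $\mathcal P=\sum_n\mathcal P_n$ with $\mathcal P_nf=\frac1{n!}f^{(n)}(0)\,\mathcal Pz^n$. Each $\mathcal P_n$ has rank at most one and vanishes unless $(-1)^n=\epsilon$. Cauchy's estimate on $|x|=2\tau$ gives $\|\Psi_kz^n\|\ll(2\tau)^{-k}(3\tau)^n$, and so $\|\mathcal P_n\|\ll(C/q)^n$. The function $\det(1-\mathcal A-\sum w_n\mathcal P_n)$ is therefore affine in each $w_n$ and bounded for $|w_n|\le(q/2C)^n$.

A sum of $j$ distinct non-negative even integers is at least $j(j-1)$, and a sum of $j$ distinct positive odd integers is at least $j^2$. Hence the coefficient of $w^j$ in $\det(1-\mathcal A-w\mathcal P)$ is $O((2C/q)^{j(j-1)})$ for $\epsilon=+$ and $O((2C/q)^{j^2})$ for $\epsilon=-$, uniformly in $j$. Each coefficient has an expansion in $q^{-2}$. Setting $w=q^{1-2s}$ proves everything except the value of $a_{10}^+$.

For $\epsilon=+$ the leading term of $\mathcal P$ is $f\mapsto\beta f(0)\phi$, where
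\[
\beta=\frac1\pi\Big(\frac\pi2\Big)^{2s}\mathrm B(\hf,\hf-s),\qquad\phi=\sum_{n\ge0}1|\vt_+^n .
\]
Thus $a_{10}^+=-\beta Z_+^\infty\cdot((1-\cL_{s,+}^\infty)^{-1}\phi)(0)$. For large $s$ the last factor is a sum over all signed words. Since $J0=0$, it equals $\sum_gg'(0)^s$, taken over all words including the empty one.

The map $g\mapsto g(0)$ is a bijection from these words onto the reduced fractions $b/d\in(-1,1)$ with $b+d$ odd. Indeed, each such fraction other than $0$ is, in exactly one way, the image under some $\vt_n$ of another one, and that one has a smaller denominator. We have $g'(0)=d^{-2}$, and the number of fractions with denominator $d$ is Euler's totient of $2d$. Therefore
\[
\sum_gg'(0)^s=\frac{\zeta(2s-1)}{(1-4^{-s})\,\zeta(2s)},
\]
and multiplication by $\beta$ gives $\Upsilon$.
\end{proof}

\begin{corollary}
Let $I\subset(0,\infty)$ be a compact interval with $Z_+^\infty(\frac12+it)\ne0$ for $t\in I$. There is an $\eta>0$ such that, for large $q$, the zeros $s$ of $Z_+$ with $|\re s-\frac12|<\eta$ and $t=\im s\in I$ are simple. Their number is $\frac{|I|}\pi\log q+O(1)$, and they satisfy
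\[
\re s=\frac12-\frac{\log\big(5-4\cos(t\log4)\big)}{4\log q}+O\Big(\frac1{\log^2q}\Big).
\]
\end{corollary}

\begin{proof}
The functional equation of $\zeta$ gives
\[
|\Upsilon(\hf+it)|=|2\cdot4^{it}-1|^{-1}=\big(5-4\cos(t\log4)\big)^{-1/2}.
\]
So $\Upsilon$ and $Z_+^\infty$ are holomorphic and free of zeros on a rectangle around $\frac12+iI$. For large $q$ the function $w=(2s-1)\log q-\log\Upsilon(s)$ is a holomorphic coordinate there. By Theorem \ref{limit}, $Z_+/Z_+^\infty=1-e^{-w}+O(q^{-1})$. By Rouch\'e's theorem there is one simple zero within $O(q^{-1})$ of each point $w\in2\pi i\mathbb Z$, and there are no others. Taking real and imaginary parts of $w$ gives the assertions.
\end{proof}

By Theorem \ref{main} these zeros are poles of $\varphi$ or parameters of even cusp forms. A comparable accumulation, under deformation of a character, was studied in \cite{BFM}.

Theorem \ref{main} also shows that for every real $q>2$ all non-real zeros of $Z_-$ lie on the critical line. In contrast, Hillairet and Judge \cite{HJ} proved that $\Delta_+$ has no cusp forms for all but countably many $q$. For those $q$ the function $Z_+$ has no non-real zero on that line. Whether this holds for the integers $q\ne3,4,6$ is the question of Phillips and Sarnak, which our results leave open.

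\end{document}
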